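# Minimax principal subspace estimation for every spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean squared error of principal components analysis, up to universal constants, for every covariance matrix. For $n$ Gaussian observations and $d\le n/2$, the error of the leading $d$-dimensional sample eigenspace is an explicit function of the population eigenvalues, in both the Frobenius and the operator norm. There is no condition on the dimension, the effective rank, the eigenvalue decay or the size of the eigengap. The error matches the minimax risk over covariance matrices with the same eigenvalues, which shows that a lower bound of Wahl is sharp. The proof extends the variational $\sin\Theta$ method of Vu and Lei, using competitors built from the estimate itself and a dimension-free inequality for convex functions under rotations of Gaussian noise.

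## 1. Introduction

Principal components analysis (PCA) estimates the span of the $d$ leading eigenvectors of a covariance matrix by the corresponding span for the sample covariance matrix. Its accuracy in fixed dimension has long been understood [Anderson (1963), Dauxois, Pousse and Romain (1982)]. If $\lambda_1\ge\lambda_2\ge\cdots$ are the population eigenvalues, then each pair $i\le d<j$ contributes
$$
\nu_{ij}=\frac{\lambda_i\lambda_j}{n(\lambda_i-\lambda_j)^2}
$$
to the asymptotic squared error. In high-dimensional and functional data, however, the number of variables is large and the eigenvalues near $\lambda_d$ may be closer together than the sampling noise. The classical expansion then has no justification.

Lower bounds are available in full generality. Wahl (2021, 2022) used the orthogonal invariance of the Gaussian model to bound the minimax risk for any prescribed spectrum by a truncated sum of the $\nu_{ij}$. Sharp upper bounds have needed extra assumptions:

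- Koltchinskii and Lounici (2017) require the norm of the noise to be below the eigengap.
- Mas and Ruymgaart (2015), Reiß and Wahl (2020) and Jirak and Wahl (2020, 2023) measure the noise relative to the eigenvalues, which is much more efficient. Their sharp subspace bounds still require a relative gap condition. For polynomially decaying eigenvalues, this confines $d$ to order at most $\sqrt n$.
- Other sharp results concern spiked models or classes described by a few eigenvalues [Paul (2007), Cai, Ma and Wu (2013), Vu and Lei (2013)].

To our knowledge, it has remained open whether the general lower bound can be attained, and whether PCA attains it.

We answer both questions affirmatively. For every spectrum and every $d\le n/2$, the mean squared Frobenius error of PCA and the minimax risk are both of order
$$
\min_{r\ge0}\Big\{r+\sum_{i\le d-r}\ \sum_{j>d+r}\nu_{ij}\Big\}.
$$
The formula says that one may give up the $r$ directions on either side of the cutoff, at unit cost each, and pay the classical price for the remaining pairs. We also find the order of the operator norm error, and hence a necessary and sufficient condition for consistency.

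The obstacle to such a result is that distant eigenvalues displace the sample eigenvalues near the cutoff, often by much more than the eigengap. This displacement is nearly the same for all of them and does little harm, but perturbation bounds count it as noise.

Our starting point is the variational $\sin\Theta$ method, which Vu and Lei (2013) introduced for sparse PCA. It compares the objective at the maximizer with the objective at a feasible competitor, and turns the difference into a bound on angles. Their competitor is the true subspace. Ours are rotations of the estimate, or estimates computed from a modified spectrum, so that the common displacement cancels.

Section 2 sets up the problem and Section 3 states the results. Section 4 explains the method and Section 5 discusses its limits. The proofs are completed in Appendices A–D.

## 2. Subspace estimation

### 2.1. Parameter space

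Let $X_1,\dots,X_n$ be independent $\mathcal N(0,\Sigma)$ vectors in $\mathbb R^p$. Fix $1\le d<p$ and eigenvalues
$$
\lambda_1\ge\dots\ge\lambda_d>\lambda_{d+1}\ge\dots\ge\lambda_p>0 .
$$
Let $\mathcal P(\lambda)$ be the set of all covariance matrices with these eigenvalues. Write $\Pi$ for the projector onto the $d$ leading eigenvectors of $\Sigma$, and $\hat\Pi$ for the corresponding projector of $S=n^{-1}\sum_kX_kX_k^T$. The risk of $\hat\Pi$ is constant on $\mathcal P(\lambda)$.

### 2.2. Subspace distance

We write $\|\cdot\|_F$, $\|\cdot\|_2$ and $\|\cdot\|_*$ for the Frobenius, operator and nuclear norms, and $\langle A,B\rangle=\operatorname{tr}(A^TB)$. If $F$ is an orthogonal projector of rank $d$, its canonical angles with $\Pi$ satisfy
$$
\|\sin\Theta(F,\Pi)\|_F^2=\langle\Pi,\Pi-F\rangle=\tfrac12\|F-\Pi\|_F^2,
\qquad
\|\sin\Theta(F,\Pi)\|_2=\|F-\Pi\|_2. \tag{2.1}
$$
The letters $c,C$ denote positive universal constants that may change from line to line.

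### 2.3. Effective noise

For integers $r\ge0$, define
$$
T_r=\sum_{i\le d-r}\ \sum_{j>d+r}\nu_{ij},\qquad
\rho=\min_{r\ge 0}\,(r+T_r),\qquad
\xi=\sum_{j>d}\nu_{dj}+\sum_{i\le d}\nu_{i,d+1}.
$$
Empty sums are zero. For $i\le d<j$, the number $\nu_{ij}$ is nondecreasing in $i$ and nonincreasing in $j$. Thus $\xi$ is the largest row sum of the array $(\nu_{ij})$ plus its largest column sum. We will also use
$$
\nu_{ij}=\frac1{4n\sinh^2\{\frac12\log(\lambda_i/\lambda_j)\}}\ \ge\ \frac{\lambda_j}{n\lambda_i}. \tag{2.2}
$$

## 3. Main results

### 3.1. Frobenius lower bound

Infima below are over all estimators $\tilde\Pi$ whose values are rank $d$ projectors. They may depend on $\lambda$.

**Theorem 3.1 (Lower bound).** For all $n,p,d$ and $\lambda$,
$$
\inf_{\tilde\Pi}\sup_{\mathcal P(\lambda)}\mathbb E\|\sin\Theta(\tilde\Pi,\Pi)\|_F^2\ge\rho/32 .
$$

This is essentially the bound of Wahl (2021, 2022), written as a minimum over cutoffs. We include a short proof in this form.

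### 3.2. Frobenius upper bound

Our main result requires only the following condition.

**Condition 1.** $n\ge8$ and $d\le n/2$.

**Theorem 3.2 (Upper bound).** Under Condition 1, for every $p$ and $\lambda$,
$$
\mathbb E\|\sin\Theta(\hat\Pi,\Pi)\|_F^2\le C\rho .
$$
Moreover, for $u\ge1$, we have $\|\sin\Theta(\hat\Pi,\Pi)\|_F^2\le C(\rho+u)$ with probability at least $1-e^{-u}$.

Theorem 3.1 applies to $\hat\Pi$, so the error of PCA is of order exactly $\rho$ at every covariance matrix. Knowledge of the eigenvalues cannot improve on it by more than a constant factor.

### 3.3. Operator norm bounds

**Theorem 3.3.** Under Condition 1, for every $p$ and $\lambda$,
$$
\frac{\min(1,\xi)}{16}\le\inf_{\tilde\Pi}\sup_{\mathcal P(\lambda)}\mathbb E\|\tilde\Pi-\Pi\|_2^2\le\mathbb E\|\hat\Pi-\Pi\|_2^2\le C\min(1,\xi).
$$

Along any sequence of problems satisfying Condition 1, PCA is therefore consistent in operator norm if and only if $\xi\to0$. When this fails, no estimator is uniformly consistent.

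### 3.4. Examples

**Corollary 3.1 (Polynomial decay).** Let $\lambda_j=j^{-a}$ with $a>1$, and let $p\ge2d$. Under Condition 1, with constants depending only on $a$,
$$
\mathbb E\|\sin\Theta(\hat\Pi,\Pi)\|_F^2\asymp\frac{d^2}{n}\log\Big(e\min\Big\{d,\frac nd\Big\}\Big).
$$

This includes the range $\sqrt n\ll d\le n/2$, in which the individual eigenvectors near the cutoff cannot be estimated.

For a second example, take $d=1$, $p=\lceil n^{7/8}\rceil$ and $\lambda=(1+n^{-1/4},1,\frac12,\dots,\frac12)$. The noise $\|S-\Sigma\|_2$ is of order $n^{-1/16}$, far above the eigengap. The relative rank $\sum_{j>1}\lambda_j/(\lambda_1-\lambda_j)$ is far above $\sqrt n$. Nevertheless PCA is consistent, with squared error of order $n^{-1/8}$.

## 4. Sketch of proofs

### 4.1. The lower bound

Averaging over the orthogonal group reduces the problem to equivariant estimators. The mean of such an estimator is diagonal in the population eigenbasis. If its $i$th and $j$th diagonal entries are well separated, the Cramér–Rao inequality forces a variance of order $\nu_{ij}$ in entry $(i,j)$. If not, one of the two entries has a large bias. Counting the biased entries gives the term $r$ in $\rho$.

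### 4.2. The upper bound

We may take $\Sigma$ diagonal. Put $D=\Sigma^{1/2}$ and $A=DZ/\sqrt n$, where $Z$ is a $p\times n$ standard Gaussian matrix, so that $S=AA^T$. Let $U,V$ contain $d$ leading left and right singular vectors of $A$, with $AV=U\Psi$ and $\Psi=\operatorname{diag}(s_1,\dots,s_d)$. Subscripts 1 and 2 on a matrix select the first $d$ and the last $p-d$ coordinates. Define
$$
H=U\Psi U^T=S^{1/2}\hat\Pi,\qquad N=H_{21}\Sigma_1^{-1/2}.
$$
The pair $(U,V)$ attains the maximum in
$$
G(Z)=\max_{U',V'}\frac{\operatorname{tr}(U'^TDZV')}{\sqrt n}=\operatorname{tr}H, \tag{4.1}
$$
taken over matrices with $d$ orthonormal columns. The function $G$ is convex and Lipschitz, and $\nabla G=DUV^T/\sqrt n$ almost everywhere.

The first tool is a multiplicative counterpart of Corollary 4.1 of Vu and Lei (2013). It lets us open a gap in the spectrum at a known cost.

**Lemma 4.1 (Variational $\sin\Theta$).** Let $\Pi$ project onto the first $d$ coordinates. Let $F,F'$ be the leading rank $d$ sample projectors computed from the same $Z$ and from positive diagonal matrices $\Sigma,\Sigma'$. If $\log\Sigma-\log\Sigma'=s\Pi+\Delta$ with $s>0$, then
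$$
\|\sin\Theta(F,\Pi)\|_F^2\le\|\sin\Theta(F',\Pi)\|_F^2+\|\Delta\|_*/s .
$$

The second tool controls the change in the optimal value when the noise is rotated.

**Lemma 4.2 (Rotation lemma).** Let $g$ be a convex Lipschitz function on a Euclidean space, $z$ a standard Gaussian vector, and $\mathcal A$ an antisymmetric linear map. If $\|\mathcal A\nabla g\|\le\ell$ almost everywhere, then
$$
\mathbb E\exp\{t\langle\nabla g(z),\mathcal Az\rangle\}\le\exp(t^2\ell^2/2),\qquad t\in\mathbb R .
$$

Thus $\nabla g(z)$ behaves here as if it were independent of $z$. The proof is a Gaussian change of variables, in the spirit of the monotone shifts of Üstünel and Zakai (2000). The corresponding variance bound can also be read from the second order Stein formula [Bellec and Zhang (2021)]. The lemma bounds the cross term $N$ with no assumption on the spectrum.

**Corollary 4.1.** For all real arrays $(b_{ij})_{i\le d<j}$,
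$$
\mathbb E\exp\Big(\sum b_{ij}N_{ji}\Big)\le\exp\Big(\sum\nu_{ij}b_{ij}^2\Big). \tag{4.2}
$$
Consequently $\mathbb E\|N\|_F^2\le2T_0$ and $\mathbb E\|N\|_2^2\le C\xi$. If $\xi\le1/8$, then also $\mathbb E\exp\|N\|_F^2\le e^{4T_0}$.

*Proof.* Put $\omega_{ij}=\sqrt{n\nu_{ij}}=\sqrt{\lambda_i\lambda_j}/(\lambda_i-\lambda_j)$. Let $\Omega$ be antisymmetric with zero diagonal blocks. Since $ZV/\sqrt n=D^{-1}U\Psi$,
$$
\langle\nabla G,\Omega Z\rangle=\operatorname{tr}(D\Omega D^{-1}H)=\sum_{i\le d<j}\frac{\Omega_{ij}H_{ij}}{\omega_{ij}} .
$$
Also,
$$
\|\Omega\nabla G\|_F^2\le\frac{\|\Omega D\|_F^2}{n}\le\frac2n\sum_{i\le d<j}\lambda_i\Omega_{ij}^2 .
$$
Taking $\Omega_{ij}=b_{ij}\omega_{ij}/\sqrt{\lambda_i}$ in Lemma 4.2 proves (4.2). Expanding (4.2) at $b=0$ gives $\mathbb EN_{ji}^2\le2\nu_{ij}$.

For the operator norm, apply Lemmas D.1 and D.2 to $z^TNy$, indexed by the arrays $(\sqrt{\nu_{ij}}\,y_iz_j)$ with $\|y\|,\|z\|\le1$. This index set has diameter at most $2\sqrt\xi$.

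Finally, integrating (4.2) over independent $\mathcal N(0,2)$ variables $b_{ij}$ gives $\mathbb E\exp\|N\|_F^2\le\prod(1-4\nu_{ij})^{-1/2}\le e^{4T_0}$. ∎

The matrix $N$ can be small when a canonical angle is near $\pi/2$, as well as when all angles are near zero. The next result excludes the first possibility.

**Proposition 4.1.** There is a universal $c_1\in(0,1/8]$ with the following property. Suppose $d\le n/2$ and $\xi\le c_1$, and put $m=\min(n,1/\nu_{d,d+1})$. On an event $\mathcal E$ of probability at least $1-Ce^{-cm}$,
$$
\|\sin\Theta(\hat\Pi,\Pi)\|_F\le10\|N\|_F,\qquad\|\sin\Theta(\hat\Pi,\Pi)\|_2\le10\|N\|_2 .
$$

To prove it, we raise the leading eigenvalues continuously until the claim is easy. If the largest angle equalled $\pi/4$ somewhere along the path, a rotation of the estimate would be a competitor in (4.1) that gains more than Lemma 4.2 allows. Lemma 4.1 then reduces arbitrary spectra to the setting of the proposition.

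## 5. Discussion

### 5.1. Connections with perturbation bounds

Bounds of Davis–Kahan type compare the eigengap with a norm of the noise. Theorem 3.3 shows that, for Gaussian PCA, the relevant comparison is between $\xi$ and 1. Distant eigenvalues enter $\xi$ through inverse squared gaps. Relative rank conditions involve inverse first powers, which measure the displacement of the sample eigenvalues. The second example of Section 3.4 separates the two.

### 5.2. Limitations

Some restriction on $d$ is necessary. If $d>n$, the data do not determine the subspace even as $\lambda_{d+1}\to0$, whereas $\rho\to0$. The proof uses rotation invariance, and we do not establish the result for general sub-Gaussian data. We also do not treat the excess reconstruction error studied by Reiß and Wahl (2020). The constants have not been optimized.

## Appendix A: Lower bound proofs

Take $\Sigma$ diagonal. Given $\tilde\Pi$, define
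$$
M(X_1,\dots,X_n)=\int O^T\,\tilde\Pi(OX_1,\dots,OX_n)\,O\,dO,
$$
where $dO$ is Haar measure on the orthogonal group. Then $M$ is bounded, symmetric and equivariant. By convexity, $\mathbb E\|M-\Pi\|^2$ is at most the maximal risk of $\tilde\Pi$, for both the Frobenius and the operator norm. Invariance under sign changes gives $\mathbb EM=\operatorname{diag}(t_1,\dots,t_p)$.

Fix $i\le d<j$, and rotate $\Sigma$ in the $(i,j)$ plane. By equivariance, the derivative of $\mathbb EM_{ij}$ at angle zero is $\pm(t_i-t_j)$. The score is $\pm(\lambda_j^{-1}-\lambda_i^{-1})\sum_kX_{ki}X_{kj}$, which has variance $1/\nu_{ij}$. Cauchy–Schwarz gives
$$
\mathbb EM_{ij}^2\ge\nu_{ij}(t_i-t_j)^2. \tag{A.1}
$$

**Proof of Theorem 3.1.** Call $i\le d$ bad if $t_i<3/4$, and call $j>d$ bad if $t_j>1/4$. Let $r$ be the number of bad indices. By the monotonicity of $\nu_{ij}$, its sum over pairs of good indices is at least $T_r$. Hence (A.1) gives
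$$
\mathbb E\|M-\Pi\|_F^2\ge r/16+T_r/2\ge\rho/16 .
$$
Now use (2.1). ∎

**Proof of the lower bound in Theorem 3.3.** Suppose $R=\mathbb E\|M-\Pi\|_2^2<1/16$. Then no index is bad. The operator norm dominates the Euclidean norms of rows $d$ and $d+1$, so (A.1) gives $R\ge\frac14\sum_{j>d}\nu_{dj}$ and $R\ge\frac14\sum_{i\le d}\nu_{i,d+1}$. Thus $R\ge\xi/8$. ∎

## Appendix B: Upper bound proofs

### B.1. Proofs of the main upper bounds

Write $L=\|\sin\Theta(\hat\Pi,\Pi)\|_F^2=\|U_2\|_F^2$.

**Proof of Theorem 3.2.**

*Opening a gap.* We show that, for a small universal $c_2\le1$ and every integer $r\ge\max(1,\rho/c_2)$,
$$
\mathbb P(L>510r)\le Ce^{-cr}. \tag{B.1}
$$
Since $L\le\min(d,p-d)$, we may assume $2r<\min(d,p-d)$. The minimizer in the definition of $\rho$ is at most $\rho\le r$, so $T_r\le\rho\le c_2r$.

Put $d'=d-2r$ and $k=d+2r+1$. By monotonicity of the array,
$$
\sum_{j>d+r}\nu_{d'j}\le c_2,\qquad\sum_{i\le d-r}\nu_{ik}\le c_2,\qquad r\,\nu_{d'k}\le c_2. \tag{B.2}
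$$
For example, each of the $r$ rows $d'<i\le d-r$ contributes at least the first sum to $T_r$.

Let $\theta_j=\log\lambda_j$, $\gamma=\theta_{d'}-\theta_k>0$ and $\gamma'=\min(\gamma,\gamma_0)$, where $\gamma_0$ is a constant chosen below. Define $\Sigma'$ by the log-eigenvalues
$$
\theta_i'=\theta_i-\gamma'/2\quad(i\le d'),\qquad\theta_j'=\min(\theta_j,\theta_{d'}-\gamma')\quad(j>d').
$$
Primes will denote quantities computed from $\Sigma'$ at rank $d'$.

Changing the rank from $d$ to $d'$ lowers the loss by at most $2r$, because both the sample and the population projectors are nested. Among the indices $j>d'$, only the $4r$ middle indices $d'<j<k$ can be changed, each by at most $\gamma'$. Lemma 4.1 at rank $d'$, with $s=\gamma'/2$, therefore gives
$$
L\le L'+10r. \tag{B.3}
$$

By (2.2), for $i\le d'$ and $j\ge k$ we have $\nu'_{ij}\le C_0\nu_{ij}$, where $C_0=4\cosh^2(\gamma_0/4)$. For the middle indices there are two cases.

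- If $\gamma\le\gamma_0$, all middle $\theta_j'$ equal $\theta_k$. By (B.2), $\xi'\le6C_0c_2$, $T_0'\le5C_0c_2r$ and $\nu'_{d',d'+1}\le C_0c_2/r$.
- If $\gamma>\gamma_0$, every $\nu'_{ij}$ is at most $\varepsilon_0/n$, where $\varepsilon_0=1/\{4\sinh^2(\gamma_0/4)\}$. Since $4r\le n$ and $d'\le n$, we get $\xi'\le C_0c_2+2\varepsilon_0$ and $T_0'\le(C_0c_2+4\varepsilon_0)r$.

Choose $\gamma_0$ large, and then $c_2$ small. In both cases $\xi'\le c_1$, $T_0'\le r$ and $m'\ge r$. Corollary 4.1 gives $\mathbb P(\|N'\|_F^2>5r)\le e^{-r}$. Together with Proposition 4.1 and (B.3), this proves (B.1).

The probability bound of the theorem follows from (B.1). It implies
$$
(\mathbb EL^2)^{1/2}\le C(1+\rho), \tag{B.4}
$$
which proves the expectation bound when $\rho>c_1/2$.

*Small values of $\rho$.* If $\rho\le c_1/2$, then $\rho=T_0$ and $\xi\le2\rho\le c_1$. Proposition 4.1, Corollary 4.1 and Cauchy–Schwarz give
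$$
\mathbb EL\le200\rho+Ce^{-cm}(\mathbb EL^2)^{1/2}.
$$
If $m=1/\nu_{d,d+1}$, then (B.4) bounds the last term by $C/m\le C\rho$.

Suppose instead that $m=n$. Since $U_2=A_2V\Psi^{-1}$, interlacing gives
$$
L\le\|A_2\|_F^2\operatorname{tr}\{(A_1A_1^T)^{-1}\}.
$$
The two factors are independent. The $i$th diagonal entry of $(A_1A_1^T)^{-1}$ is distributed as $n/(\lambda_i\chi^2_{n-d+1})$, and $n-d+1\ge\max(5,n/2)$. Hence
$$
(\mathbb EL^2)^{1/2}\le C\operatorname{tr}(\Sigma_2)\operatorname{tr}(\Sigma_1^{-1})\le CnT_0, \tag{B.5}
$$
by (2.2). Since $ne^{-cn}\le C$, the proof is complete. ∎

**Proof of the upper bound in Theorem 3.3.** We may assume $\xi\le c_1$. The event $\mathcal E$ contributes at most $100\,\mathbb E\|N\|_2^2\le C\xi$. If $m=1/\nu_{d,d+1}$, its complement contributes at most $Ce^{-cm}\le C\xi$. If $m=n$, use $\|\hat\Pi-\Pi\|_2^2\le L$, (B.5) and $T_0\le d\xi$. The complement then contributes at most $Cn^2e^{-cn}\xi\le C\xi$. ∎

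### B.2. Proof of Proposition 4.1

Rescale so that $\lambda_{d+1}=1$. Put $K=200^2$, and require $c_1\le1/(2K^2)$. In particular, $\sqrt\xi+2/\sqrt K\le1/50$.

For $\tau\in[\lambda_d,\tau_1]$, where $\tau_1=\max(\lambda_d,K)$, replace $\lambda_i$ by $\max(\lambda_i,\tau)$ for $i\le d$. Keep $Z$ and the remaining eigenvalues fixed. We write $D_\tau$ and $G_\tau$ for the resulting versions of $D$ and $G$. None of the $\nu_{ij}$ increases along this path. We will show that, with the stated probability,
$$
\|N\|_2\le1/12\quad\text{for every }\tau\text{ and every choice of leading singular vectors.} \tag{B.6}
$$

*Controlling distant eigenvalues.* We use two standard Gaussian bounds [Davidson and Szarek (2001), Vershynin (2018)]. First, $Z_1Z_1^T\succeq(n/16)I_d$ with probability at least $1-e^{-cn}$. Second, for each fixed set $B$ of rows and positive diagonal $\Lambda$, with probability at least $1-e^{-n/2}$,
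$$
\|\Lambda^{1/2}Z_B\|_2\le\sqrt{\operatorname{tr}\Lambda}+2\sqrt{n\|\Lambda\|_2}. \tag{B.7}
$$
We work on the intersection of the first event and the three instances of (B.7) used below.

By (2.2), $\operatorname{tr}\Sigma_2\le n\xi\lambda_d$. Thus $\|A_2\|_2\le\sqrt{\xi\lambda_d}+2$. At $\tau=\tau_1$ we have $s_d^2\ge\tau_1/16$, and so
$$
\|U_2\|_2\le\|A_2\|_2/s_d\le4/50. \tag{B.8}
$$

For any set $B$, the rows of $H$ indexed by $B$ form the matrix $A_BVU^T$, which has norm at most $\|A_B\|_2$. If $\lambda_d\ge K$, the path is a single point and $\|N\|_2\le\|A_2\|_2/\sqrt{\lambda_d}\le1/50$. This proves (B.6) in that case.

Now assume $\lambda_d<K$, and define
$$
I=\{i\le d:\lambda_i\le K\},\qquad J=\{j>d:\lambda_j\ge1/K\},\qquad B=I\cup J.
$$
The columns of $N$ outside $I$ have operator norm at most $\|A_2\|_2/\sqrt K\le1/50$. Applying (B.7) to the indices $j>d$ outside $J$ shows that those rows of $N$ have norm at most $\sqrt\xi+2/\sqrt K\le1/50$. Hence
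$$
\|N\|_2\le\|H_{IJ}\|_2+2/50. \tag{B.9}
$$

By (2.2), $|J|\le nK^2\xi\le n/2$. Thus $|B|\le n$, and (B.7) gives, for every $\tau$,
$$
\|Z_B\|_2\le3\sqrt n,\qquad\|H_{BB}\|_2\le3\sqrt K. \tag{B.10}
$$

*Controlling the rotations.* Fix a point $\tau_0$ on the path, and write $D_0=D_{\tau_0}=\operatorname{diag}(a_k)$ and $G_0=G_{\tau_0}$. For $i\in I$ and $j\in J$, put
$$
\omega_{ij}=\frac{a_ia_j}{a_i^2-a_j^2},\qquad\omega=\max\omega_{ij}=\frac{\sqrt{\tau_0}}{\tau_0-1},\qquad\alpha=\frac1{600K\omega}.
$$
Let $\mathcal T$ consist of the antisymmetric matrices with
$$
\Omega_{ij}=-\Omega_{ji}=\alpha\,\omega_{ij}y_iz_j\quad(i\in I,\ j\in J),\qquad\|y\|,\|z\|\le1,
$$
and all other entries zero.

By Lemma D.3, the process $G_0(e^\Omega Z)$ has sub-Gaussian increments at scale $\sqrt{K/n}\,\|\Omega-\Omega'\|_F$. The set $\mathcal T$ contains zero and has diameter at most $C\alpha\omega$. By Lemma D.2, its Gaussian width is at most $C\alpha\sqrt{n\xi}$. Apply Lemma D.1 with $u=c\sqrt n/\omega$. If $c_1$ is small enough, then
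$$
\sup_{\Omega\in\mathcal T}\{G_0(e^\Omega Z)-G_0(Z)\}\le\alpha/100 \tag{B.11}
$$
with probability at least $1-2e^{-cn/\omega^2}$.

*The variational inequality.* Assume (B.11). Let $D=D_\tau$ be any point on the path with
$$
\eta:=\|D-D_0\|_*\le\frac{\alpha}{400K}, \tag{B.12}
$$
and let $U,V,H$ belong to $D$. Put $R=e^\Omega$ with $\Omega\in\mathcal T$. The pair $(RU,V)$ is feasible in the maximum defining $G_0(RZ)$. Therefore
$$
G_0(RZ)\ge\operatorname{tr}(R^TD_0RD^{-1}H)\ge\operatorname{tr}(R^TD_0RD_0^{-1}H)-3K\eta .
$$
The second inequality uses (B.10), the fact that $R$ acts only on $B$, and the fact that $D^{-1}-D_0^{-1}$ is supported on $I$ with nuclear norm at most $\eta$. Also,
$$
G_0(Z)\le G_\tau(Z)+\|(D-D_0)Z\|_*/\sqrt n\le\operatorname{tr}H+3\eta .
$$

Taylor's formula gives $R^TD_0R=D_0+[D_0,\Omega]+Q$, where $[X,Y]=XY-YX$ and
$$
Q=\int_0^1(1-t)\,e^{-t\Omega}\big[[D_0,\Omega],\Omega\big]e^{t\Omega}\,dt .
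$$
The cross term is
$$
\operatorname{tr}([D_0,\Omega]D_0^{-1}H)=\sum_{i\in I,\,j\in J}\frac{\Omega_{ij}H_{ij}}{\omega_{ij}}=\alpha\,y^TH_{IJ}z .
$$

For the quadratic term, note that $(a_i-a_j)\omega_{ij}\le a_j\le1$. Hence
$$
\|Q\|_*\le\|[D_0,\Omega]\|_F\|\Omega\|_F\le2\alpha^2\omega .
$$
The matrix $Q$ is supported on $B\times B$, and $\|(D_0^{-1}H)_{BB}\|_2\le3K$ by (B.10). So $|\operatorname{tr}(QD_0^{-1}H)|\le6K\alpha^2\omega=\alpha/100$.

Combining these bounds with (B.12),
$$
G_0(RZ)-G_0(Z)\ge\alpha\,y^TH_{IJ}z-2\alpha/100 .
$$
Maximizing over $y,z$ and using (B.11) gives $\|H_{IJ}\|_2\le3/100$. By (B.9), $\|N\|_2\le7/100<1/12$.

*Covering the path.* Split the path into pieces on which $\tau-1\in[\delta,2\delta]$, with $\delta=2^l(\lambda_d-1)$ and $l\ge0$. Since $\tau\le K$, on such a piece we have
$$
\alpha\asymp\delta,\qquad n/\omega^2\asymp n\delta^2\asymp4^lm .
$$
Every $i\le d$ with $\lambda_i\le\tau$ contributes at least $\tau/\{n(\tau-1)^2\}$ to $\xi$. Thus at most $C4^lm$ entries of $D_\tau$ move on this piece, each with speed at most $1/2$.

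Since $m\ge1$, it follows that $C4^lm$ points $\tau_0$ suffice to ensure (B.12) throughout the piece. The probability that (B.11) fails at any of the chosen points is at most
$$
\sum_{l\ge0}C4^lm\exp(-c4^lm)\le Ce^{-cm}.
$$
This proves (B.6).

*Putting things together.* By (B.6) and Lemma C.1, no leading sample subspace on the path has largest angle exactly $\pi/4$ with $\Pi$.

For fixed $\tau$, the set of leading rank $d$ projectors is connected, since it is a point or a Grassmannian within one eigenspace. So their largest angles are either all below $\pi/4$ or all above it. By compactness, each alternative holds on a relatively open set of $\tau$.

The first alternative holds at $\tau_1$ by (B.8), and hence on the whole interval. Lemma C.1 at $\tau=\lambda_d$ completes the proof. ∎

## Appendix C: Additional proofs

**Proof of Lemma 4.1.** Let $\kappa(A)=\sum_{k\le d}\log s_k(A)^2$. This is the maximum of $\log\det(V'^TA^TAV')$ over matrices $V'$ with $d$ orthonormal columns.

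Write $A'=WA$, where $W^2=\Sigma'\Sigma^{-1}$. Using the maximizer $V$ for $A$ as a competitor for $A'$,
$$
\kappa(A')\ge\kappa(A)+\log\det(U^TW^2U)\ge\kappa(A)+\langle\log\Sigma'-\log\Sigma,F\rangle .
$$
The last step is Jensen's inequality, applied in an eigenbasis of $U^TW^2U$.

Exchange the roles of $A$ and $A'$ and add the two inequalities. This gives $\langle s\Pi+\Delta,F-F'\rangle\ge0$. The result follows from (2.1) and $\|F-F'\|_2\le1$. ∎

**Lemma C.1.** Suppose $S_{11}\succeq\Sigma_1/16$, $\|N\|_2\le1/12$, and the largest angle between $\hat\Pi$ and $\Pi$ is at most $\pi/4$. Then $\|\tan\Theta(\hat\Pi,\Pi)\|\le10\|N\|$ in both the Frobenius and the operator norm. In particular, the largest angle is strictly below $\pi/4$.

*Proof.* The angle assumption gives $U_1U_1^T\succeq I_d/2$. Hence $H_{11}=U_1\Psi U_1^T\succeq(s_d/2)I_d$. Since $S\preceq H^2+s_d^2I_p$,
$$
\Sigma_1/16\preceq H_{11}^2+H_{12}H_{21}+s_d^2I_d\preceq5H_{11}^2+\Sigma_1/144 .
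$$
Thus $H_{11}^2\succeq\Sigma_1/90$, and $\|\Sigma_1^{1/2}H_{11}^{-1}\|_2\le10$. The nonzero tangents of the canonical angles are the nonzero singular values of
$$
U_2U_1^{-1}=H_{21}H_{11}^{-1}=N\Sigma_1^{1/2}H_{11}^{-1}. \qquad∎
$$

**Proof of Corollary 3.1.** Put $h=d^2/n\le d/2$. Pairs with $j\ge2i$ have $\nu_{ij}\asymp(i/j)^a/n$, and contribute $O(h)$ in total. Pairs with $d/2<i\le d<j\le2d$ have $\nu_{ij}\asymp h/(j-i)^2$.

It follows that $T_r\lesssim h\log\{ed/(r+1)\}$ for $r<d$, with a matching lower bound for $r\le d/4$. Taking $r=\lfloor h\rfloor$ gives
$$
\rho\lesssim h\log\{ed/\max(h,1)\}.
$$

Conversely, $r+h\log\{ed/(r+1)\}$ is minimized over real $r\ge0$ at $r+1=\max(h,1)$. This gives the matching lower bound when $r\le d/4$. When $r>d/4$, use $h\log\{ed/\max(h,1)\}\le d$. Theorems 3.1 and 3.2 finish the proof. ∎

## Appendix D: Empirical process related proofs

### D.1. The rotation lemma

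**Proof of Lemma 4.2.** First suppose that $g$ is smooth, and define $\Phi(z)=z+t\mathcal A\nabla g(z)$.

This map is injective. Indeed, if $\Phi(z)=\Phi(z')$, antisymmetry gives $\langle\nabla g(z)-\nabla g(z'),z-z'\rangle=0$. For a smooth convex function this forces $\nabla g(z)=\nabla g(z')$, and hence $z=z'$.

With $M=\nabla^2g(z)\succeq0$, the Jacobian of $\Phi$ is
$$
\det(\mathrm{Id}+t\mathcal AM)=\det(\mathrm{Id}+tM^{1/2}\mathcal AM^{1/2})\ge1,
$$
because $M^{1/2}\mathcal AM^{1/2}$ is antisymmetric. If $\varphi$ denotes the standard Gaussian density, a change of variables gives
$$
1\ge\int\varphi(\Phi(z))\,dz=\mathbb E\exp\Big\{t\langle\nabla g(z),\mathcal Az\rangle-\frac{t^2}2\|\mathcal A\nabla g(z)\|^2\Big\}.
$$
This proves the smooth case.

In general, convolve $g$ with a narrow Gaussian kernel. This preserves convexity and the bound $\ell$, and the gradients converge almost everywhere as the kernel shrinks. Apply Fatou's lemma. ∎

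### D.2. Suprema

We use the following form of Talagrand's comparison inequality [Talagrand (2014); Liaw, Mehrabian, Plan and Vershynin (2017), Theorem 4.1].

**Lemma D.1.** Let $(Y_x)$ be a continuous process on a compact subset $\mathcal T$ of a Euclidean space. Suppose
$$
\mathbb Ee^{t(Y_x-Y_{x'})}\le e^{t^2\ell^2\|x-x'\|^2/2}\quad\text{for all }t,x,x'.
$$
Let $w(\mathcal T)=\mathbb E\sup_{x\in\mathcal T}\langle\zeta,x\rangle$ be the Gaussian width, where $\zeta$ is standard Gaussian. For $u\ge0$, with probability at least $1-2e^{-u^2}$,
$$
\sup_{x,x'}|Y_x-Y_{x'}|\le C\ell\{w(\mathcal T)+u\operatorname{diam}\mathcal T\}.
$$

**Lemma D.2.** Let $\Gamma$ have independent centered Gaussian entries with $\operatorname{Var}\Gamma_{ij}\le\min(f_i,h_j)$. Then
$$
\mathbb E\|\Gamma\|_2^2\le C\Big(\sum_if_i+\sum_jh_j\Big).
$$
In particular, if $\operatorname{Var}\Gamma_{ij}\le\nu_{ij}$ for $i\le d<j$, then $\mathbb E\|\Gamma\|_2^2\le C\xi$.

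*Proof.* Keep first only the entries with $f_i\ge h_j$. Group the columns according to $h_j\in(2^{-l-1},2^{-l}]$, $l\in\mathbb Z$. Let the $l$th group have $q_l$ columns. Its nonzero entries lie in at most $p_l=\#\{i:f_i>2^{-l-1}\}$ rows, and have variances at most $2^{-l}$.

By Jensen's inequality and the standard bound for a Gaussian matrix, this block has expected squared norm at most $C2^{-l}(p_l+q_l)$. The squared norm of a concatenation of column blocks is at most the sum of their squared norms. Moreover,
$$
\sum_l2^{-l}q_l\le2\sum_jh_j,\qquad\sum_l2^{-l}p_l\le4\sum_if_i .
$$
The remaining entries are handled by transposition. For the last assertion, take $f_i=\nu_{i,d+1}$ and $h_j=\nu_{dj}$. ∎

**Lemma D.3.** Let $G$ be given by (4.1), and suppose that the diagonal entries of $D$ on a set $B$ are at most $\sqrt K$. If $\Omega,\Omega'$ are antisymmetric and supported on $B\times B$, then for all $t$,
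$$
\mathbb E\exp\big[t\{G(e^\Omega Z)-G(e^{\Omega'}Z)\}\big]\le\exp\Big(\frac{t^2K\|\Omega-\Omega'\|_F^2}{2n}\Big).
$$

*Proof.* Put $\Omega_v=\Omega'+v(\Omega-\Omega')$ and $Z_v=e^{\Omega_v}Z$. Each $Z_v$ is standard Gaussian, and $\partial_vZ_v=\Xi_vZ_v$, where
$$
\Xi_v=\int_0^1e^{s\Omega_v}(\Omega-\Omega')e^{-s\Omega_v}\,ds .
$$
The matrix $\Xi_v$ is deterministic, antisymmetric and supported on $B\times B$, with $\|\Xi_v\|_F\le\|\Omega-\Omega'\|_F$. Therefore $\|\Xi_v\nabla G\|_F\le\sqrt{K/n}\,\|\Omega-\Omega'\|_F$.

By Fubini's theorem, almost surely $G$ is differentiable at $Z_v$ for almost every $v$. Hence
$$
G(Z_{v=1})-G(Z_{v=0})=\int_0^1\langle\nabla G(Z_v),\Xi_vZ_v\rangle\,dv .
$$
Apply Jensen's inequality in $v$, followed by Lemma 4.2. ∎
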